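\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A trapping cone for the inviscid GOY and Sabra models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim recently showed, with computer assistance, that the inviscid GOY and
Sabra shell models blow up at the rate $(T-t)^{-1}$ for an open set of
complex initial data containing a finitely supported sequence. We give a
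short proof of the full theorem that needs no computer.

The solution is confined to a cone in $\ell^2$ around an explicit cubic
spline, its translates and their phase rotations. Inside this cone the
norm obeys a Riccati inequality. Invariance of the cone follows from one
energy estimate, whose numerical content is printed in two tables that can
be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

A shell model replaces each octave of frequencies in a fluid by a single
amplitude and couples neighbouring octaves quadratically
\cite{Biferale}. The standard examples are the GOY model \cite{Gledzer,OY}
and the Sabra model \cite{Lvov}. With the classical parameters, no viscosity
and no forcing, their vorticity amplitudes $\omega_n\in\CC$ satisfy
\begin{equation}\label{eq:main}
\dot\omega_n=N(\omega)_n\quad(n\ge1),\qquad \omega_{-1}=\omega_0=0,
\end{equation}
where $N$ is one of
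\begin{align*}
N_{\mathrm{GOY}}(\omega)_n&=\bigl(2\omega_{n-1}\omega_{n-2}
 +\tfrac12\omega_{n+1}\omega_{n-1}-\tfrac14\omega_{n+2}\omega_{n+1}\bigr)^*,\\
N_{\mathrm{Sabra}}(\omega)_n&=2\omega_{n-1}\omega_{n-2}
 +\tfrac12\omega_{n+1}\omega_{n-1}^*-\tfrac14\omega_{n+2}\omega_{n+1}^*,
\end{align*}
and $*$ is complex conjugation.

Blowup for the Katz--Pavlovi\'c model and some of its relatives has been
known for some time \cite{KP,KZ,JL}. For the Sabra model the question was
raised by Constantin, Levant and Titi \cite{CLT}. Numerical work based on
the renormalization of Dombre and Gilson \cite{DG} indicated that the
singularity is a wave travelling through the shells \cite{Mailybaev,CST}.

Kim \cite{Kim} settled the question for both models. His proof constructs
an exact travelling wave on $\ZZ$ by a validated Newton method. It then
shows that a power of the linearized return map contracts modulo symmetries,
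and passes to the half-line by a boundary correction and a modulated
iteration. The first two steps use interval arithmetic on a computer. We
know of no other proof.

\subsection{Main result}

We reprove \cite[Theorem 1.1]{Kim}. A strong solution is a $C^1$ curve in
$\ell^\infty=\ell^\infty(\ZZ_{>0};\CC)$ satisfying \eqref{eq:main}.

\begin{theorem}\label{thm:main}
In either model there are a finitely supported $\omega(0)$ and an
$\epsilon>0$ with the following properties. The strong solution issuing from
$\omega(0)$ exists on $[0,1)$, and $\|\omega(t)\|_{\ell^\infty}\to\infty$ as
$t\to1-$. Whenever $\widetilde\omega(0)\in\ell^\infty$ and
$\|\widetilde\omega(0)-\omega(0)\|_{\ell^\infty}<\epsilon$, the strong
solution $\widetilde\omega$ has a finite maximal existence time $T$, and
\begin{equation}\label{eq:rate}
0<\liminf_{t\to T-}(T-t)\|\widetilde\omega(t)\|_{\ell^q}
\le\limsup_{t\to T-}(T-t)\|\widetilde\omega(t)\|_{\ell^q}<\infty
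\end{equation}
for $q=\infty$. If moreover $\widetilde\omega(0)\in\ell^q$ with
$1\le q<\infty$, then $\widetilde\omega\in C^1([0,T);\ell^q)$ and
\eqref{eq:rate} holds for this $q$.
\end{theorem}

\subsection{Notation and symmetries}

The map $N$ acts on sequences indexed by $\ZZ$. We extend sequences on
$\ZZ_{>0}$ by zero, and write $N^+$ for $N$ with its components $n\le0$
replaced by zero. For $1\le q\le\infty$,
\begin{equation}\label{eq:bilinear}
\|N(w)\|_{\ell^q}\le\tfrac{11}4\|w\|_{\ell^\infty}\|w\|_{\ell^q},\qquad
\|DN(v)w\|_{\ell^q}\le\tfrac{11}2\|v\|_{\ell^\infty}\|w\|_{\ell^q},
\end{equation}
and likewise for $N^+$. So \eqref{eq:main} is locally well posed in each
$\ell^q$, and a solution continues while it stays bounded in $\ell^\infty$.
We write $\|\cdot\|$ for the $\ell^2$ norm and
$\langle v,w\rangle=\Re\sum_nv_n^*w_n$.

Put $P_n(w)=\Re(w_{n-2}w_{n-1}w_n)$ for GOY and
$P_n(w)=\Re(w_{n-2}w_{n-1}w_n^*)$ for Sabra. In both models
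$\Re(w_n^*N(w)_n)=2P_n+\frac12P_{n+1}-\frac14P_{n+2}$. Hence strong
solutions conserve the energy $E(\omega)=\sum_n4^{-n}|\omega_n|^2$, and
\begin{equation}\label{eq:cubic}
\langle w,N(w)\rangle=\tfrac94\sum_nP_n(w)\le0.92\,\|w\|^3 .
\end{equation}
To see the inequality, let $E_i=\sum_{n\equiv i\bmod3}|w_n|^2$. As in
\cite{MS},
\[
\sum_n|w_nw_{n+1}|^2+\sum_n|w_nw_{n+2}|^2
\le E_0E_1+E_1E_2+E_2E_0\le\tfrac13\|w\|^4 .
\]
One of the two sums is therefore at most $\|w\|^4/6$. Cauchy--Schwarz gives
$\sum|P_n|\le\|w\|^3/\sqrt6$, and $9/(4\sqrt6)<0.92$.

Let $\GG$ be the group of sequences $\zeta$ with $|\zeta_n|=1$ and
$\zeta_{n-2}\zeta_{n-1}\zeta_n=1$ for GOY, or
$\zeta_{n-2}\zeta_{n-1}=\zeta_n$ for Sabra. This is a two-dimensional
torus, it acts continuously on $\ell^2$ by multiplication, and
$N(\zeta w)=\zeta N(w)$. Set $\lambda=e^{2\pi i/3}$ and
$\varphi=(1+\sqrt5)/2$. Then $e^{is\theta}\in\GG$ for all real $s$ if
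\begin{equation}\label{eq:theta}
\theta_n=\Re\lambda^n\ \text{ or }\ \theta_n=\operatorname{Im}\lambda^n
\quad\text{(GOY)},\qquad \theta_n=\varphi^n\quad\text{(Sabra)}.
\end{equation}
Finally, for a function $f$ of a real variable, $f[c]$ denotes the sequence
$(f(n-c))_{n\in\ZZ}$.

\subsection{Proof sketch}

A wave $\omega_n(t)=(1-t)^{-1}Z(n+2\log(1-t))$ solves $\dot\omega=N(\omega)$
exactly when $N(Z[c])=Z[c]-2Z'[c]$ for all $c$. In Section \ref{sec:wave} we
write down a spline $Z$ that satisfies this equation up to an error
$0.0085$. We then measure the shape of $w\in\ell^2(\ZZ;\CC)\setminus\{0\}$ by
\begin{equation}\label{eq:D}
D(w)=\inf\bigl\{\|\mu w-\zeta Z[c]\|:\ \mu\ge0,\ \zeta\in\GG,\ c\in\RR\bigr\}.
\end{equation}
The cone $\{D\le1/20\}$ turns out to be forward invariant. Indeed, at a
minimizer the difference is orthogonal to the symmetry directions, and in
Section \ref{sec:linear} we show that these orthogonality relations make
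$D$ decrease at the boundary of the cone. They enter through three
pentadiagonal quadratic forms. By convexity each form need only be examined
at two values of $c$, where we complete squares.

Inside the cone $\frac{d}{dt}\|w\|\ge\|w\|^2/100$, which gives both blowup
and its rate. The argument tolerates a small force. In Section
\ref{sec:blowup} the boundary condition and the $\ell^\infty$ perturbation
are both absorbed into this force.

The idea of following the wave modulo its symmetries is that of \cite{Kim},
and our speed $2$ is a rounding of the speed $1/0.4984\ldots$ found there.
Proving blowup by energy estimates around an approximate profile is the
strategy of Chen, Hou and Huang \cite{CHH}. Minimizing the distance to a
symmetry orbit is classical; see \cite{Weinstein}. No result of these papers
is used below. The proof still contains a finite calculation, all of which
is displayed. It does not give the existence of an exact wave or convergence
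to one. These are proved in \cite{Kim}, but Theorem \ref{thm:main} does not
need them.

\section{An approximate travelling wave}\label{sec:wave}

Let $\KK=\frac12\ZZ$. Define $Y:\KK\to[0,1)$ as follows. The values of
$1000\,Y(\eta)$ at $\eta=-5.5,-5,\dots,4.5$ are
\[
80,\,103,\,133,\,172,\,223,\,288,\,368,\,461,\,560,\,653,\,721,\,746,\,
715,\,625,\,488,\,331,\,187,\,83,\,27,\,6,\,1 .
\]
Put $Y(\eta)=0$ for $\eta\ge5$, and $Y(\eta-\frac12)=\frac79Y(\eta)$ for
$\eta\le-5.5$. Let $B$ be the centred cubic B-spline, the fourfold
convolution of the indicator function of $[-\frac12,\frac12]$, and set
\begin{gather*}
Z(\eta)=\sum_{k\in\KK}B(2\eta-2k)Y(k),\\
\cR(\eta)=2Z(\eta-1)Z(\eta-2)+\tfrac12Z(\eta+1)Z(\eta-1)
-\tfrac14Z(\eta+2)Z(\eta+1)-Z(\eta)+2Z'(\eta).
\end{gather*}
Thus $Z$ is $C^2$, nonnegative and zero for $\eta\ge5.5$. In both models,
\begin{equation}\label{eq:profile}
N(Z[c])=Z[c]-2Z'[c]+\cR[c].
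\end{equation}
This section proves the following estimate.

\begin{proposition}\label{prop:residual}
$\|\cR[c]\|\le0.0085$ for every $c\in\RR$.
\end{proposition}

\subsection{Properties of the spline}

Write $\Delta f(\eta)=f(\eta+\frac12)-f(\eta)$. We use three standard facts
about $B$; see \cite{deBoor}. First, at a knot $\eta\in\KK$, with
$Y_\pm=Y(\eta\pm\frac12)$,
\begin{equation}\label{eq:knots}
Z=\tfrac16(Y_-+4Y+Y_+),\qquad Z'=Y_+-Y_-,\qquad Z''=4(Y_--2Y+Y_+).
\end{equation}
Second, for fixed $c$ the numbers $B(2k-2c)$, $k\in\KK$, form a probability
distribution carried by at most four consecutive knots. Denoting its
expectation by $\EE$, we have
\begin{equation}\label{eq:average}
Z[c]=\EE\,Y[k],\qquad \EE\,k=c,\qquad \EE(k-c)^2=\tfrac1{12}.
\end{equation}
Third, $Z^{(j)}[c]$ is a convex combination of the vectors
$2^j(\Delta^jY)[k]$, $k\in\KK$, for $j\le3$ (with $c\notin\KK$ if $j=3$).

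From the list of values, $Y\le0.746$, $|\Delta Y|\le0.16$ and
$|\Delta^2Y|\le0.06$. Summing over either of the lattices $\ZZ$ and
$\frac12+\ZZ$ gives
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum Y^2\le1.84,\quad \sum(\Delta Y)^2\le0.069,\quad
\sum(\Delta^2Y)^2\le0.01,\quad \sum(\Delta^3Y)^2\le0.0025,\\
\Bigl|\sum\lambda^{2\lfloor\eta\rfloor}(\Delta Y)^2\Bigr|\le0.019,\qquad
\sum\bigl(\Delta(\varphi^\eta Y)\bigr)^2\le0.17 .
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{eq:Zbounds}
0\le Z\le0.75,\quad |Z'|,|Z''|\le0.32,\quad \|Z[c]\|\le1.36,\quad
\|Z''[c]\|,\|Z'''[c]\|\le0.4 .
\end{equation}
By \eqref{eq:knots}, the piecewise linear function $Z''$ is negative on
$[-\frac32,\frac32]$. Concavity and the values of $Z$ in Table \ref{tab:wave}
then give
\begin{equation}\label{eq:core}
Z(\eta-1)\ge0.559,\quad Z(\eta)\ge0.705,\quad Z(\eta+1)\ge0.484
\qquad(|\eta|\le\tfrac12).
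\end{equation}

\subsection{Verification of the residual bound}

\begin{table}[htbp]
\centering\small
\begin{tabular}{r|rrrr@{\qquad}r|rrrr}
\toprule
$\eta$&$Z$&$Z'$&$\cR$&$\cR'$&$\eta$&$Z$&$Z'$&$\cR$&$\cR'$\\
\midrule
$-8$&23.01&11.57&0.0&$-0.1$&$-7.5$&29.59&14.87&0.0&$-0.2$\\
$-7$&38.04&19.12&$-0.1$&$-0.3$&$-6.5$&48.91&24.58&$-0.2$&$-0.5$\\
$-6$&62.88&31.60&$-0.5$&$-0.9$&$-5.5$&80.87&40.78&$-0.7$&$-0.5$\\
$-5$&104.17&53&$-0.5$&0.5&$-4.5$&134.50&69&$-0.3$&$-0.2$\\
$-4$&174.00&90&0.7&3.8&$-3.5$&225.33&116&1.6&0.6\\
$-3$&290.50&145&1.0&$-0.1$&$-2.5$&370.17&173&$-0.3$&0.1\\
$-2$&462.00&192&$-2.2$&0.5&$-1.5$&559.00&192&$-1.9$&8.0\\
$-1$&648.83&161&$-1.9$&$-3.4$&$-0.5$&713.83&93&$-2.3$&$-1.1$\\
0&736.67&$-6$&$-0.3$&$-2.7$&0.5&705.17&$-121$&0.4&$-11.0$\\
1&617.17&$-227$&$-0.1$&$-11.3$&1.5&484.67&$-294$&0.8&$-1.0$\\
2&333.17&$-301$&2.0&4.4&2.5&193.67&$-248$&1.8&12.7\\
3&91.00&$-160$&1.7&15.6&3.5&32.83&$-77$&1.1&1.9\\
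4&8.67&$-26$&0.0&$-7.5$&4.5&1.67&$-6$&$-0.9$&$-8.1$\\
5&0.17&$-1$&$-0.6$&1.5&5.5&0&0&0.1&$-0.7$\\
6&0&0&0.0&0.0&6.5&0&0&0&0\\
\bottomrule
\end{tabular}
\medskip
\caption{Values at the knots, computed from \eqref{eq:knots}, in units of
$10^{-3}$. The entries for $\cR$ and $\cR'$ are correct to within $0.1$
unit.}\label{tab:wave}
\end{table}

\begin{proof}[Proof of Proposition \ref{prop:residual}]
Table \ref{tab:wave} lists $\cR$ and $\cR'$ at the knots in $[-8,6.5]$. Both
vanish further to the right. At the knots $\eta<-8$ we have $Y\le0.018$, and
\eqref{eq:knots} gives $Z=\frac{191}{189}Y$ and $Z'=2Z''=\frac{32}{63}Y$.
So there
\[
\cR=\tfrac1{189}Y-\gamma Z^2,\qquad \cR'=-2\gamma ZZ',\qquad
\gamma=\tfrac14\bigl(\tfrac97\bigr)^6-\tfrac12-2\bigl(\tfrac79\bigr)^6
\in(0,0.19).
\]
Both are at most $Y/150$ in modulus, and these tails have norm below
$0.0002$. The printed columns for $\cR$ have norm below $4.3$ units, and
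those for $\cR'$ below $22$ units. Allowing for rounding and the tails,
\[
\|\cR[k]\|\le0.0048,\qquad \|\cR'[k]\|\le0.0225\qquad(k\in\KK).
\]
Between consecutive knots $c\mapsto\cR[c]$ is a polynomial, and $Z''''=0$.
Leibniz's rule and \eqref{eq:Zbounds} give
$\|\cR''''[c]\|\le\frac{11}4(4+6+4)(0.32)(0.4)<5$.

Cubic Hermite interpolation shows that a function $f$ on an interval of
length $h$ satisfies
$|f|\le\max|f|+\frac h4\max|f'|+\frac{h^4}{384}\sup|f''''|$, with the two
maxima taken over the endpoints. Apply this with $h=\frac12$ to the inner
product of $\cR[c]$ with a unit vector. We get
$\|\cR[c]\|\le0.0048+0.0225/8+5/6144<0.0085$.
\end{proof}

\section{Energy estimate near the wave}\label{sec:linear}

From now on $r=1/20$. The next proposition is the inequality that makes the
cone invariant.

\begin{proposition}\label{prop:energy}
Let $c\in\RR$ and $\xi\in\ell^2(\ZZ;\CC)$ with $\|\xi\|=r$. Suppose that
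\begin{equation}\label{eq:orth}
\langle\xi,Z[c]+\xi\rangle=0,\qquad \langle\xi,Z'[c]\rangle=0,\qquad
\langle\xi,i\theta Z[c]\rangle=0
\end{equation}
for each $\theta$ that \eqref{eq:theta} lists for the model. Then
$\langle\xi,N(Z[c]+\xi)\rangle\le-2\cdot10^{-6}$.
\end{proposition}

\subsection{The quadratic forms}

For real sequences $W$ and $x$, let
\[
S^\pm(W;x)=\sum_n\Bigl[\bigl(\tfrac52W_{n-1}\pm\tfrac14W_{n+2}\bigr)x_nx_{n+1}
+\tfrac74W_{n+1}x_nx_{n+2}\Bigr].
\]
Write $\xi=x+iy$ with $x,y$ real. Collecting the terms of each triad gives
\begin{equation}\label{eq:forms}
\langle\xi,DN(W)\xi\rangle=S^+(W;x)+
\begin{cases}S^-(W;y)&\text{for Sabra},\\ -S^+(W;y)&\text{for GOY}.\end{cases}
\end{equation}
For $k\in\KK$ define the linear functionals
\[
m_k=\langle Y[k],x\rangle,\quad m_k'=\langle Z'[k],x\rangle,\quad
m_k^{\mathrm S}=\sum_n\varphi^{n-k}Y(n-k)y_n,\quad
m_k^{\mathrm G}=\sum_n\lambda^nY(n-k)y_n .
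\]
The following lemma is verified in Subsection \ref{subsec:verify}. By shift
invariance it concerns only two values of $k$.

\begin{lemma}\label{lem:forms}
For all $k\in\KK$ and $x,y\in\ell^2(\ZZ;\RR)$,
\begin{align}
S^+(Y[k];x)&\le0.557\|x\|^2+2.04\,m_k^2+4.08\,(m_k')^2,\tag{R}\\
S^-(Y[k];y)&\le0.864\|y\|^2+0.68\,(m_k^{\mathrm S})^2,\tag{S}\\
-S^+(Y[k];y)&\le0.864\|y\|^2+0.945\,|m_{k+1/2}^{\mathrm G}|^2.\tag{G}
\end{align}
\end{lemma}

\subsection{Reduction to the knots}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Since $S^\pm$ is linear in $W$, \eqref{eq:average} gives
$S^\pm(Z[c];\cdot)=\EE\,S^\pm(Y[k];\cdot)$. We therefore average Lemma
\ref{lem:forms} over $k$. If a real or complex sequence satisfies
$|f_{k+1/2}-f_k|\le L$ for all $k$, and $k'$ is an independent copy of $k$,
then
\begin{equation}\label{eq:var}
\Var f=\tfrac12\EE|f_k-f_{k'}|^2\le4L^2\Var k=L^2/3 .
\end{equation}

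\emph{The real part.} By \eqref{eq:orth}, $\EE m_k=\langle Z[c],x\rangle=-r^2$.
So \eqref{eq:sums} and \eqref{eq:var} give
$\EE m_k^2\le r^4+0.023\|x\|^2$. Since $\langle Z'[c],x\rangle=0$,
\eqref{eq:Zbounds} gives $|m_k'|\le0.4|k-c|\,\|x\|$, and hence
$\EE(m_k')^2\le0.16\|x\|^2/12$. By (R),
\begin{equation}\label{eq:real}
S^+(Z[c];x)\le0.66\|x\|^2+2.04\,r^4 .
\end{equation}

\emph{The imaginary part for Sabra.} The last condition in \eqref{eq:orth}
says that $\EE(\varphi^km_k^{\mathrm S})=0$. Therefore
\[
|\EE m^{\mathrm S}_k|^2
=\frac{\operatorname{Cov}(\varphi^k,m_k^{\mathrm S})^2}{(\EE\varphi^k)^2}
\le\Bigl(\frac{\varphi^{3/2}-1}2\Bigr)^2\Var m^{\mathrm S}
\le0.3\Var m^{\mathrm S},
\]
because $k$ ranges over an interval of length at most $\frac32$. By
\eqref{eq:sums} and \eqref{eq:var},
$\EE(m_k^{\mathrm S})^2\le1.3\cdot0.17\|y\|^2/3$. Now (S) gives
$S^-(Z[c];y)\le0.92\|y\|^2$.

\emph{The imaginary part for GOY.} Here \eqref{eq:orth} says that
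$\EE m_k^{\mathrm G}=0$. For real $y$ and complex $v$ we have
$|\sum v_ny_n|^2\le\frac12(\sum|v_n|^2+|\sum v_n^2|)\|y\|^2$, as one sees by
rotating $v$ until $\sum v_ny_n$ is real. By \eqref{eq:sums}, the increments
of $m^{\mathrm G}$ are thus bounded by $L$, where $L^2=0.044\|y\|^2$. Hence
\[
\EE|m_{k+1/2}^{\mathrm G}|^2=\Var m^{\mathrm G}_{k+1/2}
+|\EE(m_{k+1/2}^{\mathrm G}-m_k^{\mathrm G})|^2\le\tfrac43L^2,
\]
and (G) gives $-S^+(Z[c];y)\le0.92\|y\|^2$.

\emph{Conclusion.} By \eqref{eq:profile} and \eqref{eq:orth},
$\langle\xi,N(Z[c])\rangle=-r^2+\langle x,\cR[c]\rangle$. Expand
$N(Z[c]+\xi)=N(Z[c])+DN(Z[c])\xi+N(\xi)$, and use Proposition
\ref{prop:residual}, \eqref{eq:forms}, \eqref{eq:real} and \eqref{eq:cubic}.
Since $\|y\|^2=r^2-\|x\|^2$, we obtain
\begin{align*}
\langle\xi,N(Z[c]+\xi)\rangle
&\le0.0085\|x\|-0.26\|x\|^2-r^2(0.08-0.92\,r-2.04\,r^2)\\
&\le\frac{0.0085^2}{1.04}-7.225\cdot10^{-5}<-2\cdot10^{-6}.\qedhere
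\end{align*}
\end{proof}

\subsection{Verification of the quadratic forms}\label{subsec:verify}

We complete squares in a band matrix and then count signs. The count is an
instance of the inertia formula for Schur complements \cite{Haynsworth}.

\begin{lemma}\label{lem:inertia}
Let $d$ be a real sequence, bounded and bounded away from zero, with exactly
$p$ negative terms. Let $h_1,\dots,h_p$ be real $\ell^2$ sequences and
$\kappa_1,\dots,\kappa_p>0$. If the matrix
$\Gamma_{ij}=\kappa_i\delta_{ij}+\sum h_ih_j/d$ is negative definite, then
\[
A(u):=\sum d\,u^2+\sum_i\kappa_i^{-1}\langle h_i,u\rangle^2\ge0
\qquad\text{for all real }u\in\ell^2 .
\]
\end{lemma}

\begin{proof}
For $t\in\RR^p$,
\[
A(u)-\sum_i\kappa_i\bigl(t_i-\kappa_i^{-1}\langle h_i,u\rangle\bigr)^2
=\sum d\Bigl(u+d^{-1}\sum_it_ih_i\Bigr)^2-t^{\mathsf T}\Gamma t .
\]
As a form in $(u,t)$, the right side is negative definite on no subspace of
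dimension $p+1$. If $A$ took a negative value, the left side would be
negative definite on such a subspace.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forms}]
Index the sequences by $\eta=n-k$, which runs over $\Lambda=\ZZ$ or
$\Lambda=\frac12+\ZZ$, and call the variable $x$ in all three cases. Each
left side has the form
\[
S(x)=2\sum_{\eta\in\Lambda}
\bigl[a(\eta)x(\eta)x(\eta+1)+b(\eta)x(\eta)x(\eta+2)\bigr].
\]
With $a^\pm(\eta)=\frac54Y(\eta-1)\pm\frac18Y(\eta+2)$ and
$b^+(\eta)=\frac78Y(\eta+1)$, the coefficients and our choices of
$\sigma,g_i,\kappa_i$ are as follows.
\[
\begin{array}{c|c|c|l|l}
&(a,b)&\sigma&\text{vectors }g_i&\kappa_i\\ \hline
\mathrm{(R)}&(a^+,b^+)&0.55&g_1=Y,\ \ g_2=Z'&0.5,\ 0.25\\
\mathrm{(S)}&(a^-,b^+)&0.86&g_1=\varphi^\eta Y&1.5\\
\mathrm{(G)}&(-a^+,-b^+)&0.86&
g_1+\frac{i\sqrt3}2g_2=\lambda^{\lfloor\eta\rfloor}Y(\eta-\frac12)&1.08,\ 1.44
\end{array}
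\]

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{r|rrrr|rrr|rrrr}
\toprule
&\multicolumn{4}{c|}{(R)}&\multicolumn{3}{c|}{(S)}&\multicolumn{4}{c}{(G)}\\
$\eta$&$d$&$e$&$h_1$&$h_2$&$d$&$e$&$h_1$&$d$&$e$&$h_1$&$h_2$\\
\midrule
$-5$&390&114&103&53&700&42&9&700&$-114$&$-40$&80\\
$-4$&357&230&202&105&697&80&26&681&$-162$&$-60$&$-146$\\
$-3$&344&459&458&233&818&162&73&789&$-237$&246&18\\
$-2$&$-240$&991&1215&577&737&347&200&696&$-332$&$-236$&417\\
$-1$&4169&$-1705$&$-3827$&$-1948$&498&767&534&495&$-382$&$-293$&$-768$\\
0&1213&591&$-581$&$-583$&$-764$&1780&1724&96&$-354$&1141&250\\
1&160&1209&$-257$&$-816$&4152&$-352$&$-2305$&$-1306$&1074&$-4179$&806\\
2&$-8832$&2970&$-1873$&$-6730$&1222&756&$-172$&$-1372$&$-544$&$-3307$&$-2575$\\
3&1024&389&248&626&372&459&84&1140&$-443$&$-2051$&$-842$\\
4&403&106&116&267&289&110&135&692&$-102$&608&218\\
5&362&&32&72&658&&53&685&&$-81$&$-29$\\
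\midrule
$-4.5$&390&146&133&69&700&54&15&700&$-146$&$-52$&103\\
$-3.5$&335&309&273&142&696&111&43&670&$-196$&$-75$&$-193$\\
$-2.5$&167&666&686&339&788&240&122&748&$-275$&324&28\\
$-1.5$&$-2416$&2504&3558&1680&638&520&329&604&$-369$&$-314$&543\\
$-0.5$&1707&107&$-954$&$-654$&131&1153&911&314&$-376$&$-347$&$-1003$\\
0.5&708&964&$-274$&$-601$&$-9912$&6384&9253&$-249$&$-175$&1489&634\\
1.5&$-992$&1479&$-235$&$-1352$&1984&615&$-604$&$-264$&$-1197$&1425&3069\\
2.5&2498&366&372&1405&688&661&37&7020&$-1352$&8849&14671\\
3.5&523&237&120&352&211&256&131&701&$-229$&$-738$&$-923$\\
4.5&442&34&59&167&549&35&169&785&$-33$&208&258\\
5.5&387&&5&13&698&&11&699&&$-8$&$-10$\\
\bottomrule
\end{tabular}
\medskip
\caption{The exact values of $d$, $e$ and $h_i$ on $I$, in units of
$10^{-3}$.}\label{tab:forms}
\end{table}

\emph{Step 1: the tails.} Let $I=\Lambda\cap[-5,5.5]$, a set of eleven
points. Let $S_I$ consist of the terms of $S$ with both indices in $I$, and
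bound every other term using $2|xx'|\le x^2+x'^2$. Since $Y$ is increasing
on $\eta\le0$, the largest costs occur next to the left end of $I$:
\[
a^+(-5.5)+b^+(-6.5)<0.16,\qquad
a^+(-5.5)+a^+(-6.5)+b^+(-5.5)+b^+(-7.5)<0.31 .
\]
This gives
\[
\sigma\|x\|^2-S(x)\ge\sum s\,x^2-S_I(x),
\]
where $s=\sigma-0.31$ outside $I$, $s=\sigma-0.16$ at the first two points
and the last point of $I$, and $s=\sigma$ elsewhere.

\emph{Step 2: completing squares.} Define $d,e,h_i$ on $I$ by Table
\ref{tab:forms}. Each entry is within $10^{-3}$ of the value obtained from
the printed entries above it by
\begin{equation}\label{eq:recursion}
\begin{aligned}
d(\eta)&\approx s(\eta)-\frac{e(\eta-1)^2}{d(\eta-1)}
 -\frac{b(\eta-2)^2}{d(\eta-2)},\qquad
e(\eta)\approx a(\eta)+\frac{e(\eta-1)b(\eta-1)}{d(\eta-1)},\\
h_i(\eta)&\approx g_i(\eta)+\frac{e(\eta-1)h_i(\eta-1)}{d(\eta-1)}
 +\frac{b(\eta-2)h_i(\eta-2)}{d(\eta-2)},
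\end{aligned}
\end{equation}
where terms with an index outside $I$ are omitted. For example, in case (R)
at $\eta=-2$ the first formula gives
$0.55-0.459^2/0.344-0.252^2/0.357=-0.2403\ldots$. The entries can be checked
one at a time, and rounding errors do not accumulate.

Omitting the same indices, set
\[
u(\eta)=x(\eta)-\frac{e(\eta)x(\eta+1)+b(\eta)x(\eta+2)}{d(\eta)}
\qquad(\eta\in I).
\]
Outside $I$ put $u=x$, $d=s$ and $h_i=g_i$. If \eqref{eq:recursion} were
exact, we would have $\sum d\,u^2=\sum s\,x^2-S_I(x)$ and
$\langle h_i,u\rangle=\langle g_i,x\rangle$. As it is, the two forms differ
by a tridiagonal matrix with entries at most $10^{-3}$ in modulus, and the
two functionals differ by at most $10^{-3}$ in each of eleven coordinates.
Hence
\begin{equation}\label{eq:squares}
S(x)\le(\sigma+0.003)\|x\|^2-\sum d\,u^2,\qquad
|\langle h_i,u\rangle-\langle g_i,x\rangle|\le\sqrt{11}\cdot10^{-3}\|x\| .
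\end{equation}

\emph{Step 3: counting signs.} On each lattice $d$ has two negative terms in
cases (R) and (G), and one in case (S). Summing over the table and the
geometric tail gives the following matrices $\Gamma$, with an error below
$0.002$ in each entry.
\[
\begin{array}{c|c|c|c}
\Lambda&\mathrm{(R)}&\mathrm{(S)}&\mathrm{(G)}\\ \hline
\ZZ&\begin{pmatrix}-0.971&-0.339\\-0.339&-0.137\end{pmatrix}&-0.366&
\begin{pmatrix}-2.125&1.381\\1.381&-1.063\end{pmatrix}\\ \hline
\frac12+\ZZ&\begin{pmatrix}-0.938&-0.331\\-0.331&-0.138\end{pmatrix}&-0.292&
\begin{pmatrix}-2.822&0.030\\0.030&-0.123\end{pmatrix}
\end{array}
\]
All six are negative definite. Lemma \ref{lem:inertia}, \eqref{eq:squares}
and $(\alpha+\beta)^2\le1.02\alpha^2+51\beta^2$ now yield
\[
S(x)\le\Bigl(\sigma+0.003+561\cdot10^{-6}\sum_i\kappa_i^{-1}\Bigr)\|x\|^2
+1.02\sum_i\kappa_i^{-1}\langle g_i,x\rangle^2 .
\]
This implies (R) and (S). It also implies (G), since in that case the last
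sum equals $|m_{k+1/2}^{\mathrm G}|^2/1.08$.
\end{proof}

\section{Construction and stability of blowup solutions}\label{sec:blowup}

\subsection{Invariance of the cone}

The function $D$ in \eqref{eq:D} is homogeneous of degree zero. The infimum
may be restricted to $\mu\|w\|\le3$, so $D$ is continuous on
$\ell^2\setminus\{0\}$.

Suppose that $D(w)\le r$. We have $\|Z[c]\|\ge0.7$ by \eqref{eq:core}, and
$\langle w,\zeta Z[c]\rangle\to0$ uniformly in $\zeta$ as $|c|\to\infty$.
As $\GG$ is compact, the infimum is attained, and $\mu>0$ at a minimizer.
For a minimizer $(\mu,\zeta,c)$ write
\begin{equation}\label{eq:decomp}
W=\mu\zeta^*w=Z[c]+\xi,\qquad \|\xi\|=D(w).
\end{equation}
Differentiating the squared distance in $\mu$, in $c$, and along
$\zeta e^{is\theta}$ gives the three relations \eqref{eq:orth}. The last
derivative exists because $\theta$ is bounded on the support of $Z[c]$.

\begin{proposition}\label{prop:trap}
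Let $w\in C^1([0,T);\ell^2(\ZZ;\CC))$ satisfy
\begin{equation}\label{eq:forced}
\|\dot w-N(w)\|\le10^{-6}(1+\|w\|),\qquad \|w(0)\|\ge1,\qquad D(w(0))\le r .
\end{equation}
Then $D(w)\le r$ and $\frac{d}{dt}\|w\|\ge\|w\|^2/100$ on $[0,T)$.
\end{proposition}

\begin{proof}
Consider a time at which $\|w\|\ge1$ and $D(w)\le r$. The force
$f=\dot w-N(w)$ then satisfies $\|f\|\le2\cdot10^{-6}\|w\|^2$. In
\eqref{eq:decomp} we have $\mu\|w\|=\|W\|\le1.41$ and
$\|W\|_{\ell^\infty}\le0.8$, by \eqref{eq:Zbounds}.

Every $P_n(Z[c])$ is nonnegative, and one of them exceeds $0.19$ by
\eqref{eq:core}. Changing one factor at a time, we find
\[
\sum_nP_n(W)\ge0.19-3r(1.41)(0.8)>0.02 .
\]
By \eqref{eq:cubic},
$\langle w,N(w)\rangle\ge0.045\mu^{-3}\ge0.016\|w\|^3$. Adding the force, we
get $\frac{d}{dt}\|w\|\ge\|w\|^2/100$ at this time.

Suppose in addition that $D(w)=r$. Keep $(\mu,\zeta,c)$ fixed and apply
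Proposition \ref{prop:energy}:
\[
\frac\mu2\frac{d}{dt}\|\mu w-\zeta Z[c]\|^2
=\langle\xi,N(W)\rangle+\mu^2\langle\xi,\zeta^*f\rangle
\le-2\cdot10^{-6}+2\cdot10^{-6}(1.41)^2r<0 .
\]
Since $D(w)\le\|\mu w-\zeta Z[c]\|$ at all times, $D(w)<r$ immediately
afterwards.

So whenever the closed conditions $\|w\|\ge1$ and $D(w)\le r$ hold, they
continue to hold for a short time. They therefore hold on all of $[0,T)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega^0$ be the restriction of $Z[J]$ to $n\ge1$, for a large integer
$J$. It is finitely supported. As $J\to\infty$, both $\|\omega^0-Z[J]\|$ and
$E(\omega^0)$ tend to zero, while $\|Z[J]\|>1.1$ by Table \ref{tab:wave}.
Fix $J$ so that
\[
\|\omega^0\|\ge1,\qquad D(\omega^0)\le r,\qquad E(\omega^0)^{1/2}\le10^{-4}.
\]
Let $\epsilon=10^{-8}$, and let $\widetilde\omega$ be the strong solution
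with data $\omega^0+v^0$, where $\|v^0\|_{\ell^\infty}<\epsilon$. Denote its
maximal existence time by $T\le\infty$.

\emph{Removing the perturbation.} Let $v$ solve \eqref{eq:main} with data
$v^0$. By \eqref{eq:bilinear} it exists on $[0,101]$ and satisfies
$\|v\|_{\ell^\infty}\le2\epsilon$ there. If $v^0\in\ell^q$, then also
$v\in C^1([0,101];\ell^q)$. On $[0,\min\{T,101\})$ the difference
$w=\widetilde\omega-v$ satisfies
\begin{equation}\label{eq:w}
\dot w=N^+(w)+DN^+(v)w=DN^+\bigl(v+\tfrac12w\bigr)w,\qquad w(0)=\omega^0 .
\end{equation}
The last expression is a linear equation for $w$ whose coefficients are
continuous in $\ell^\infty$. Hence $w$ is $C^1$ with values in
$\ell^1\subset\ell^2$.

\emph{The boundary.} The sequence $N(w)-N^+(w)$ vanishes except at $n=0$,
where its modulus is $\frac14|w_1w_2|$. Conservation of energy for
$\widetilde\omega$ gives
$|w_1|,|w_2|\le4(10^{-4}+\epsilon)+2\epsilon<10^{-3}$. Together with
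\eqref{eq:bilinear} this shows that
$\|\dot w-N(w)\|\le10^{-6}+11\epsilon\|w\|$. So \eqref{eq:forced} holds.

\emph{Blowup and its rate.} By Proposition \ref{prop:trap}, the positive
function $1/\|w\|$ starts at or below $1$ and decreases at rate at least
$1/100$. Therefore $T\le100$ and
\[
\|w(t)\|\le\frac{100}{T-t}\qquad(0\le t<T).
\]
Cauchy--Schwarz gives $\|N^+(w)\|_{\ell^1}\le\frac{11}4\|w\|^2$. By
\eqref{eq:w}, it follows that
$\|\dot w\|_{\ell^1}\le C(T-t)^{-2}+11\epsilon\|w\|_{\ell^1}$, and
Gr\"onwall's inequality yields $\|w(t)\|_{\ell^1}\le C/(T-t)$.

Now let $1\le q\le\infty$ and $\widetilde\omega(0)\in\ell^q$. Then
$v^0\in\ell^q$, so $\widetilde\omega=w+v\in C^1([0,T);\ell^q)$, and the
upper bound in \eqref{eq:rate} follows. For the lower bound, compare with
$\dot z=\frac{11}4z^2$ using \eqref{eq:bilinear}. The solution exists for a
time at least $4/(11\|\widetilde\omega(t)\|_{\ell^\infty})$ after $t$.
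Since $T$ is maximal,
\[
\|\widetilde\omega(t)\|_{\ell^q}\ge\|\widetilde\omega(t)\|_{\ell^\infty}
\ge\frac4{11(T-t)} .
\]

Finally, let $T_*$ be the blowup time for $v^0=0$. The symmetry
$\omega(t)\mapsto T_*\omega(T_*t)$ preserves \eqref{eq:rate}. So the theorem
holds with $\omega(0)=T_*\omega^0$ and radius $T_*\epsilon$.
\end{proof}

\appendix
\section{Origin of the numerical data}

Nothing in this appendix is needed for the proof. The exact profile equation
can be written as
\[
Z(\eta)=\tfrac12\int_0^\infty e^{-s/2}\,\mathcal N(\eta+s)\,ds,
\]
where $\mathcal N$ is the quadratic part of $\cR$. The list defining $Y$
comes from a rough initial guess improved by two iterations of this formula
on $\KK$, with the amplitude renormalized each time. The result was converted
to spline coefficients and rounded. The ratio $7/9$ is the one for which
$2Z''=Z'$ at the knots of the tail. Table \ref{tab:forms} is the recursion
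\eqref{eq:recursion}, rounded after every step. No software was used for
either table.

\end{document}
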